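\documentclass[letterpaper,prd,twocolumn,nofootinbib,nobibnotes]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\acc}{\,\textrm{N}\cdot\textrm{kg}^{-1}}
\begin{document}

\title{Modified Entropic Force from a Non-Extensive Screen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum degrees of freedom freeze out at low temperature. Gao proposed that such freezing on a holographic screen accelerates the Universe without dark energy, while gravity stays Newtonian in the solar system and the Galaxy. The acceleration in his Debye model is now known to come from an integration constant. We ask whether any screen can do what was proposed, and derive an exact sum rule that holds for arbitrary spectra and interactions. It excludes every screen whose energy is proportional to its area at fixed temperature. To give the observed expansion, such a screen must exceed Newton's force by at least $26\%$ at some acceleration between $10^{-10}\acc$ and $cH_0$, and the underlying bound is sharp. We then solve a microscopic screen that succeeds, made of quantum rotors with the same coupling between all pairs. With zero integration constant it generates a positive effective cosmological constant, which we find in closed form. It has as many parameters as $\Lambda$CDM and reproduces its Hubble rate to $4\times10^{-10}$ at all past times. Its correction to the spherical Newtonian force is below $10^{-37}\acc$ at Neptune and $3\times10^{-22}\acc$ at the Galactic radius of the Sun.
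\end{abstract}

\maketitle

\section{Introduction}

Verlinde \cite{verlinde} obtained Newton's law by distributing the energy of a source over the degrees of freedom of a surrounding screen, held at the Unruh temperature \cite{unruh}. Related thermodynamic arguments had been given by Jacobson \cite{jacobson} and Padmanabhan \cite{pad}. Shu and Gong \cite{shu} and Cai, Cao and Ohta \cite{cai} carried the construction over to the Friedmann equations. Gao \cite{gao} then replaced equipartition by the Debye law. He concluded that a Debye acceleration $g_D=\zeta H_0$ with $\zeta=10^{-5}$ explains the cosmic acceleration without dark energy and leaves the solar system and the Galaxy Newtonian. He also asked for a microscopic model.

Wei \cite{wei} fitted this model to cosmological data and found $\zeta\le0.2$. He observed that its Friedmann equation contains an integration constant, which acts as a cosmological constant and causes the acceleration. Chang, Li and Li \cite{chang} found $\zeta\le0.09$ for a one-dimensional Debye function, again with this constant present. They also suggested, on phenomenological grounds, that $\zeta$ decreases with the size of the system. Li and Chang \cite{lichang}, Kiselev and Timofeev \cite{kiselev}, and Pazy and Argaman \cite{pazy} obtained modified Newtonian dynamics (MOND) from cold screens. Static relativistic solutions with modified equipartition were studied recently in \cite{rostami}.

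Other entropic cosmologies start from a macroscopic formula for the horizon; see \cite{review} for a review. Basilakos and Sol\`a \cite{basilakos} found that the model of Easson, Frampton and Smoot \cite{easson} also needs an additive constant. Acceleration can instead be obtained by postulating a suitable entropy \cite{komatsu,chagoya} or mass--radius relation \cite{gohar}. Non-additive horizon entropies are often motivated by long-range interactions \cite{tsallis,figliolia}. To our knowledge, however, it has not been determined which screens can realize Gao's proposal, and no screen Hamiltonian that realizes it has been given.

In this paper we first integrate the cosmological equation for an arbitrary screen. The resulting sum rule shows that no extensive screen realizes the proposal, so changing the Debye function or the statistics cannot help. We then give a non-extensive Hamiltonian that does realize it, with explicit error bounds. All results are derived within the postulates of \cite{verlinde,shu,gao}, which we restate below. Our units are $G=c=\hbar=k_B=1$, and the Universe is spatially flat. For numerical values we take $H_0=67.4\ \textrm{km}\,\textrm{s}^{-1}\textrm{Mpc}^{-1}$ and $\Omega_\Lambda=0.685$ \cite{planck}, so that $cH_0=6.55\times10^{-10}\acc$.

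\section{Modified entropic force}

\emph{General screens.} A spherical screen of radius $r$ in a gravitational field $g$ has $N$ degrees of freedom and temperature $T$, where
\begin{equation}
N=4\pi r^2\;,\qquad T=\frac{g}{2\pi}\;.
\end{equation}
We write its thermal energy, measured from the ground state, as
\begin{equation}
\label{eq:E}
E=\frac12NT\mu(r,g)\;,\qquad \mu\ge0\;.
\end{equation}
Equipartition is $\mu=1$. Gao's choice is $\mu=\mathfrak{D}(g_D/g)$ with constant $g_D$ and
\begin{equation}
\mathfrak{D}(x)=\frac{3}{x^3}\int_0^x\frac{v^3\,dv}{e^v-1}=1-\frac{3x}{8}+O(x^2)\;.
\end{equation}
For a static source one sets $E$ equal to the enclosed mass $M$, which gives the force law
\begin{equation}
\label{eq:static}
g\,\mu(r,g)=\frac{M}{r^2}\;.
\end{equation}

In cosmology the screen is the apparent horizon, with $r=1/H$ and $g=H$. Define
\begin{equation}
m(H)\equiv\mu(1/H,H)\;,\qquad F(H)\equiv m-Hm'\;.
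\end{equation}
We assume that $m$ is bounded, continuous and piecewise continuously differentiable. The horizon energy is $E=m/H$. Following \cite{shu,gao}, we equate $dE$ to the energy $4\pi r^3H(\rho+p)\,dt$ that crosses the horizon. Then
\begin{equation}
\label{eq:ray}
4\pi(\rho+p)=-F(H)\dot H\;.
\end{equation}
For the Debye screen $F=-2\mathfrak{D}(x)+3x/(e^x-1)$, and this is Eq.~(16) of \cite{gao}. Using $\dot\rho=-3H(\rho+p)$, we obtain
\begin{equation}
\label{eq:fried}
\frac{8\pi}{3}\rho+\lambda=R(H)\equiv\int_0^H2vF(v)\,dv\;,
\end{equation}
where $\rho$ is the density of matter and radiation and $\lambda$ is an integration constant.

The constant $\lambda$ enters exactly as a vacuum energy does. By acceleration \emph{without dark energy} we therefore mean acceleration with $\lambda=0$. This is the only value for which empty flat space, $\rho=H=0$, solves Eq.~(\ref{eq:fried}). It is the value fixed by the lower limit of integration in Eq.~(24) of \cite{gao}. Brane cosmologies are called self-accelerating in the same sense \cite{deffayet}.

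An observer who assumes General Relativity would infer a dark energy density $3X/8\pi$, where $X\equiv H^2-8\pi\rho/3$. Integration by parts gives $R=6\int_0^Hvm\,dv-2H^2m$. Hence
\begin{eqnarray}
\label{eq:X}
X(H)&=&\lambda+6W(H)-2HW'(H)\;,\\
W(H)&\equiv&\int_0^Hv\,[1-m(v)]\,dv\;.\nonumber
\end{eqnarray}
This can be written as $X-\lambda=-2H^4(W/H^3)'$. Since $m$ is bounded, $W/H^3\to0$ as $H\to\infty$. Dividing by $H^4$ and integrating from $H_0$ to infinity, we find the sum rule
\begin{equation}
\label{eq:sum}
\bar\Omega\equiv3H_0\int_{H_0}^\infty\frac{X(H)}{H^4}\,dH=\frac{\lambda+6W(H_0)}{H_0^2}\;.
\end{equation}
The left side is the average of $X/H_0^2$ over the past, with the normalized weight $3H_0^3\,dH/H^4$. Seven eighths of the weight lies at $H<2H_0$, where the expansion is well measured. For a $\Lambda$CDM history, $\bar\Omega=\Omega_\Lambda$.

\medskip
\emph{Extensive screens.} We call a screen extensive if $E/N$ depends only on $T$, that is, if $\mu=\mu(g)$. This is the normal behavior of a large system with short-range interactions. It includes Debye solids with a fixed Debye temperature and quantum gases at fixed surface density. Now $m=\mu$, and by Eq.~(\ref{eq:static}) the integrand of $W$ is the excess over Newton's acceleration,
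\begin{equation}
\delta(g)\equiv g\,[1-\mu(g)]=g-\frac{M}{r^2}\;.
\end{equation}
For $\lambda=0$ the sum rule becomes
\begin{equation}
\label{eq:sumext}
\bar\Omega=\frac{6}{H_0^2}\int_0^{H_0}\delta(g)\,dg\;.
\end{equation}
Both sides are observables, and the details of the screen have dropped out. It is familiar from MOND that a change of the force below an acceleration $a_0$ can come with a cosmological term of order $a_0^2$ \cite{milgrom}. In the present theory the relation is exact.

Let $0<g_1<H_0$, $s\equiv g_1/H_0$ and $0\le\epsilon<1$. Suppose that $\mu\ge1-\epsilon$ for $g_1\le g\le H_0$. Then $\delta\le\epsilon g$ on this interval. Below $g_1$ we have $\delta\le g$, because $\mu\ge0$. Inserting both bounds in Eq.~(\ref{eq:sumext}) gives our first main result: \emph{every such extensive screen with $\lambda=0$ obeys}
\begin{equation}
\label{eq:nogo}
\bar\Omega\le3s^2+3\epsilon\,(1-s^2)\;.
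\end{equation}

The bound is sharp. Take $\mu=0$ below $g_1$, $\mu=1-\epsilon$ from $g_1$ to $H_0$, and $\mu=1$ above $H_0$. Round off each step monotonically in a short interval to its left. The resulting laws satisfy the hypothesis, have nonnegative heat capacity, and approach equality as the intervals shrink. They also have constant $X$ for $H\ge H_0$. Requiring an exact $\Lambda$CDM past therefore does not improve the bound.

In \cite{gao} the field of the Galaxy is taken to be $g_1=10^{-10}\acc$, and gravity is Newtonian above it to $\epsilon\sim10^{-5}$. Equation~(\ref{eq:nogo}) then gives $\bar\Omega<0.071$, whatever happens in weaker fields. Conversely, $\bar\Omega=0.685$ requires $\epsilon>0.209$. Thus
\begin{equation}
\label{eq:26}
g>1.26\,\frac{M}{r^2}
\end{equation}
at some $g$ between $10^{-10}\acc$ and $cH_0$. If $g_1$ is the measured acceleration of the Sun, $2.3\times10^{-10}\acc$ \cite{gaia}, the factor is still above $1.13$.

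The conflict does not depend on the assumed past history. Let $\Omega_0\equiv8\pi\rho_0/3H_0^2$. Equations~(\ref{eq:X}) and (\ref{eq:sum}) give
\begin{equation}
1-\Omega_0=\bar\Omega-2\,[1-\mu(H_0)]\;.
\end{equation}
So $|\mu-1|\le10^{-5}$ above $10^{-10}\acc$ forces $\Omega_0>0.92$.

We can also bound the absolute excess. Let $d$ be the supremum of $\delta$ on $(0,H_0]$. Then $\delta\le\min(g,d)$, and Eq.~(\ref{eq:sumext}) gives $\bar\Omega H_0^2\le6dH_0-3d^2$. Hence
\begin{equation}
d\ge H_0\left(1-\sqrt{1-\bar\Omega/3}\right)\simeq8.0\times10^{-11}\acc\;.
\end{equation}
For comparison, the fitted radial acceleration relation of galaxies \cite{mcgaugh} exceeds the field of the baryons by at most $7.8\times10^{-11}\acc$, with a systematic error of about $20\%$. At the relevant acceleration, the screen alone would produce an effect as large as that usually attributed to the whole dark halo.

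For screens of the Debye type the restriction is much stronger. Suppose that the heat capacity $dE/dT=(N/2)(1-\delta')$ never exceeds the classical value $N/2$. This holds for every phonon spectrum, since $\mu$ is then an average of $(\omega/T)/(e^{\omega/T}-1)$ over frequencies. It implies that $\delta$ is nondecreasing, with $\delta(0)=0$, so $0\le W\le H\delta(H)$. Equation~(\ref{eq:X}) now gives, for any $\lambda$,
\begin{equation}
\label{eq:dp}
-2H\delta(H)\le X-\lambda\le4H\delta(H)\;.
\end{equation}
In Gao's model $\delta\le3g_D/8$. With $\lambda=0$ and $\zeta=10^{-5}$ this means $\Omega_0\ge1-1.5\times10^{-5}$, in agreement with Wei's diagnosis.

Well above the phonon frequencies, $\delta$ is a constant acceleration toward the source. Planetary motion is known to constrain such terms severely \cite{sereno}. Iorio \cite{iorio} estimated a limit of $10^{-14}\acc$ at Saturn from ranging residuals. Since the ephemeris was not refitted there, we use $10^{-13}\acc$. By monotonicity the same limit holds in all weaker fields, so
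\begin{equation}
|X(H_0)-\lambda|<6.2\times10^{-4}H_0^2\;.
\end{equation}
These screens can thus supply less than $0.1\%$ of the inferred dark energy. For the three- and one-dimensional Debye functions $\delta$ tends to $3g_D/8$ and $g_D/4$. This gives $\zeta<4.1\times10^{-4}$ and $\zeta<6.2\times10^{-4}$, compared with $0.2$ in \cite{wei} and $0.09$ in \cite{chang}.

\medskip
\emph{A microscopic screen.} The sum rule also indicates a way out. The quantity $W(H_0)$ involves only screens with $r\ge1/H_0$, and extensivity was what tied these to the screens inside the Galaxy. We therefore look for a system whose freezing temperature grows with its size. This happens with long-range interactions when the coupling is not rescaled with $N$ \cite{campa}.

Put $N$ planar quantum rotors on the screen, with angular momenta $L_i\in\mathbb{Z}$. We regard a common rotation of all rotors as unobservable, so that $\sum_iL_i=0$. Every pair has the same coupling $J>0$, independent of $N$:
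\begin{equation}
\label{eq:ham}
\mathcal{H}=J\sum_{i<j}(L_i-L_j)^2=JN\sum_iL_i^2\;.
\end{equation}
The ground state energy is zero. A rotor has a single quadratic term, so the factor $1/2$ in Eq.~(\ref{eq:E}) will follow from the Hamiltonian. Define $H_*^3\equiv8\pi J$ and
\begin{equation}
\label{eq:y}
y\equiv\frac{\pi T}{JN}=\frac{g}{g_D(r)}\;,\qquad g_D(r)=H_*^3r^2\;.
\end{equation}
The analogue of the Debye acceleration is now proportional to the area.

Writing the constraint as a Fourier integral, we have $Z_N=\int_{-1/2}^{1/2}\vartheta(\phi)^Nd\phi$. By Poisson summation,
\begin{equation}
\vartheta(\phi)=\sum_{k\in\mathbb{Z}}e^{-\pi k^2/y+2\pi ik\phi}=\sqrt{y}\sum_{k\in\mathbb{Z}}e^{-\pi y(k+\phi)^2}\;.
\end{equation}
The first form gives $\vartheta(\phi)\le\vartheta(0)$. Pairing $k$ with $-k$ in the second gives $\vartheta(\phi)\ge\vartheta(0)e^{-\pi y\phi^2}$. For a lower bound on $Z_N$ we keep only $|\phi|\le\frac12(1+Ny)^{-1/2}$, and obtain
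\begin{equation}
0\le\ln\vartheta(0)-\frac{\ln Z_N}{N}\le\eta\equiv\frac{1+\ln(1+Ny)}{N}\;.
\end{equation}
Both logarithms are convex in $1/y$. The heat capacity of one free rotor is bounded, since it is continuous and tends to $0$ and $1/2$ at low and high temperature. Difference quotients with relative step $\sqrt\eta$ therefore show that the constraint changes $\mu$ only by $O(\sqrt\eta)$. For the planetary, Galactic and cosmological screens considered below, $\sqrt\eta<10^{-44}$. From now on we work in the large-$N$ limit, as one does for the Debye solid.

Let $\theta(y)=\sum_ke^{-\pi k^2y}$, so that $\vartheta(0)=\theta(1/y)=\sqrt y\,\theta(y)$. From $E=NTy\,\partial_y\ln\vartheta(0)$ we find
\begin{equation}
\label{eq:mu}
\mu=1-\nu(y)=\nu(1/y)\;,\qquad\nu(y)\equiv-2y\frac{\theta'(y)}{\theta(y)}\;.
\end{equation}
Here $\nu=2\pi y\langle k^2\rangle$, where the average has weights $e^{-\pi k^2y}/\theta(y)$. In particular $0<\nu<1$.

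For $y\ge1$ put $b=e^{-\pi y}<0.044$. Then $\theta\ge1+2b$, and
\[
\sum_kk^4b^{k^2}=2b\,(1+16b^3+81b^8+\cdots)\le2b\,(1+2b)\;.
\]
Consequently, for $y\ge1$,
\begin{equation}
\label{eq:nubound}
\langle k^2\rangle\le\langle k^4\rangle\le2e^{-\pi y}\;,\qquad\nu\le4\pi ye^{-\pi y}\;.
\end{equation}
Equipartition is restored exponentially fast above the freezing temperature.

\medskip
\emph{The expansion of the Universe.} We now set $\lambda=0$. On the horizon $y=(H/H_*)^3$, and Eq.~(\ref{eq:X}) becomes the Friedmann equation
\begin{equation}
\label{eq:newfried}
H^2=\frac{8\pi}{3}\rho+H_*^2\,[\kappa-\tau(y)]\;,
\end{equation}
with
\begin{eqnarray}
\label{eq:kappa}
\kappa&=&2\int_0^\infty v^{-1/3}\nu(v)\,dv\;,\\
\label{eq:tau}
\tau(y)&=&2\int_y^\infty v^{-1/3}\nu(v)\,dv+2y^{2/3}\nu(y)\;.
\end{eqnarray}
Integration by parts gives $\kappa=\frac83\int_0^\infty v^{-1/3}\ln\theta(v)\,dv$. Gauss's product formula $\theta=\prod_{n\ge1}[1-(-b)^n]/[1+(-b)^n]$, with $b=e^{-\pi v}$, yields
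\begin{equation}
\ln\theta(v)=\sum_{j=1,3,5,\ldots}\frac{2}{j\,(e^{\pi jv}+1)}\;.
\end{equation}
The terms are positive and may be integrated separately. We use
\[
\int_0^\infty\frac{u^{\alpha-1}du}{e^u+1}=(1-2^{1-\alpha})\,\Gamma(\alpha)\,\zeta_R(\alpha)
\]
at $\alpha=2/3$, where $\zeta_R$ is the Riemann zeta function. The result is
\begin{eqnarray}
\kappa&=&\frac{16\,\Gamma(2/3)}{3\pi^{2/3}}\,(1-2^{1/3})(1-2^{-5/3})\nonumber\\
&&\times\;\zeta_R(2/3)\,\zeta_R(5/3)\simeq3.1157\;.
\end{eqnarray}
The screen therefore generates the effective cosmological constant
\begin{equation}
\label{eq:Lambda}
\Lambda_{\rm eff}=3\kappa\,(8\pi J)^{2/3}\;.
\end{equation}
Its sign is not adjustable. It is positive because freezing lowers the energy of the screen below the equipartition value.

To show that Eq.~(\ref{eq:newfried}) has a regular solution, we need bounds on $\tau$ and $F$. Insert Eq.~(\ref{eq:nubound}) in Eq.~(\ref{eq:tau}) and use $v^{-1/3}\le y^{-1/3}$. For $y\ge5$ this gives
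\begin{equation}
\label{eq:taubound}
0<\tau\le8y^{2/3}\Big(\pi y+1+\frac{1}{\pi y}\Big)e^{-\pi y}\le27y^{5/3}e^{-\pi y}.
\end{equation}
Next, $F=1-\nu+3y\nu'$ and $y\nu'=\nu-2\pi^2y^2V$, where $V=\langle k^4\rangle-\langle k^2\rangle^2$. Thus
\begin{equation}
1-F=6\pi^2y^2V-4\pi y\langle k^2\rangle\;.
\end{equation}
For $y\ge1$, Eq.~(\ref{eq:nubound}) gives $0.9\langle k^2\rangle\le V\le2e^{-\pi y}$, and so
\begin{equation}
\label{eq:Fbound}
0<1-F\le12\pi^2y^2e^{-\pi y}\;.
\end{equation}
In particular, $\tau<10^{-4}$ and $F>0.999$ for all $y\ge5$.

At $y=5$ we have $R/H_*^2=5^{2/3}-\kappa+\tau<0$. Beyond this point $R'=2HF>0$, and $R\to\infty$. Hence $R$ has exactly one zero $H_\infty$ in this range, and it maps $[H_\infty,\infty)$ increasingly onto $[0,\infty)$. On this branch every density determines a unique $H\ge H_\infty$, and Eq.~(\ref{eq:ray}) is never singular. A universe of matter and radiation therefore expands forever and approaches de Sitter space, with
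\begin{equation}
\kappa-10^{-4}<H_\infty^2/H_*^2<\kappa\;.
\end{equation}

Along this branch $R/H^2$ rises from $0$ to $1$. It does so strictly, because its derivative has the sign of $X/H^2-(1-F)$, and $X/H^2>3y^{-2/3}>1-F$ by Eq.~(\ref{eq:Fbound}). Thus $H_0$ and $\Omega_0\in(0,1)$ fix $J$ uniquely, and the model has no more parameters than $\Lambda$CDM.

Let $H_\Lambda(z)$ be the Hubble rate of the $\Lambda$CDM model with the same $H_0$ and the same matter and radiation densities. Then
\begin{equation}
H^2-H_\Lambda^2=X(H)-X(H_0)\;.
\end{equation}
Since $dX/dH^2=1-F>0$, the right side lies between $0$ and $H_*^2\tau(y_0)\le27y_0e^{-\pi y_0}H_0^2$ for $z\ge0$. Assume $\Omega_0\ge0.25$, which covers both the value used in \cite{gao} and the current one. Then
\[
y_0^{2/3}=\frac{\kappa-\tau(y_0)}{1-\Omega_0}>\frac{3.115}{0.75}\;,
\]
so $y_0>8.46$ and $27y_0e^{-\pi y_0}<7\times10^{-10}$. By Eq.~(\ref{eq:Fbound}) we also have $1-F<2.5\times10^{-8}$ at all past times.

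The deceleration parameter follows from Eq.~(\ref{eq:ray}):
\begin{equation}
1+q=\frac{4\pi(\rho+p)}{FH^2}=(1+q_\Lambda)\frac{H_\Lambda^2}{FH^2}\;.
\end{equation}
Using $H_\Lambda\ge H_0$ and $0<1+q_\Lambda\le2$, we arrive at our second main result: \emph{for the screen (\ref{eq:ham}) with $\lambda=0$ and $0.25\le\Omega_0<1$, at every redshift $z\ge0$,}
\begin{equation}
\label{eq:main}
0\le\frac{H}{H_\Lambda}-1<4\times10^{-10}\;,\quad|q-q_\Lambda|<5\times10^{-8}\;.
\end{equation}
The expansion rate at nucleosynthesis and recombination is thus the standard one. Acceleration begins at $z_T\simeq0.82$ for $\Omega_0=0.25$, and at $z_T\simeq0.63$ for $\Omega_0=0.315$. In the latter case $H_*=0.469H_0$.

\medskip
\emph{The solar system and the Galaxy.} We return to Eq.~(\ref{eq:static}), with the value of $J$ just fixed by cosmology. At fixed $r$ the canonical energy increases strictly from $0$ to $\infty$ with $T$, so every $M>0$ gives a unique $g$. The excess acceleration is $g\nu(y)=g_D(r)\,y\nu(y)$. We have $y\nu<1$ for $y\le1$ because $\nu<1$, and for $y\ge1$ by Eq.~(\ref{eq:nubound}). Therefore, \emph{for every mass and radius,}
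\begin{equation}
\label{eq:local}
0<g-\frac{M}{r^2}<H_*^3r^2\;.
\end{equation}
The right side is $7.3\times10^{-38}\acc$ at the orbit of Neptune, $2.3\times10^{-22}\acc$ at $8.2$~kpc, and $3.4\times10^{-18}\acc$ at $1$~Mpc. For comparison, the Debye model with $g_D=10^{-15}\acc$ has an excess of about $4\times10^{-16}\acc$ in both the solar system and the Galaxy. Equation~(\ref{eq:local}) is in fact very conservative in these systems. At the position of the Sun in the Galaxy $y\simeq10^{12}$, and the exponential bound (\ref{eq:nubound}) applies.

\medskip
\emph{Dependence on the spectrum.} The mechanism is not special to rotors. To see this, keep $g_D=H_*^3r^2$ but use the original function $\mu=\mathfrak{D}(x)$, with $x=1/y$. Equation~(\ref{eq:local}) still holds, because $1-\mathfrak{D}\le3x/8$. Now $F=-8\mathfrak{D}+9x/(e^x-1)$, and
\begin{equation}
\frac{d(x^3F)}{dx}=\frac{x^3}{e^x-1}\left[12-\frac{9x}{1-e^{-x}}\right]\;.
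\end{equation}
The bracket decreases from $3$ to $-\infty$. So $x^3F$ first rises from zero and then falls to $-8\pi^4/5$, and $F$ changes sign exactly once. It is negative at small $H$ and positive at large $H$. Hence $R$ again has a single positive zero, with $F>0$ at and above it, and the Universe self-accelerates.

Equations~(\ref{eq:newfried})--(\ref{eq:tau}) apply with $\nu(y)=1-\mathfrak{D}(1/y)$. They give a finite positive $\kappa$, and $\tau\simeq3H_*/H$ at large $H$. The growth of $g_D$ with the area is thus what reconciles acceleration with local gravity. The spectrum determines how closely the expansion follows $\Lambda$CDM.

\section{Conclusion and discussion}

Gao's proposal has two parts: a freezing screen accelerates the Universe without dark energy, and it leaves gravity Newtonian in the solar system and the Galaxy. The sharp bound (\ref{eq:nogo}) shows that no extensive screen can produce the observed acceleration and also satisfy the second part. The Hamiltonian (\ref{eq:ham}) satisfies both, with the accuracy stated in Eqs.~(\ref{eq:main}) and (\ref{eq:local}). The fitted Debye models use a Debye scale together with a free integration constant. Here a single coupling determines the equipartition law, its breakdown, and the effective cosmological constant (\ref{eq:Lambda}).

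These results have the limitations of the framework. The static and cosmological rules are separate postulates, and we have not derived them from a covariant field equation. We therefore make no claim about cosmological perturbations. The force law has been derived for spherical screens only. By Eq.~(\ref{eq:nubound}), however, $1-\mu<10^{-30}$ whenever $g>10^{-16}\acc$ on a screen whose area is below that of a sphere of radius $1$~Mpc. We thus expect no external field effect of the kind constrained by Cassini \cite{hees}.

Dark matter is still needed, and the cosmological constant problem is not solved. The condition $\lambda=0$ is an assumption, and the value $J\simeq7\times10^{-186}$ in Planck units is taken from observation. By Eq.~(\ref{eq:main}), distance measurements cannot in practice separate the rotor screen from a true cosmological constant. Whether the growth of structure can do so depends on a dynamics for inhomogeneous screens, which remains to be constructed.

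\begin{thebibliography}{99}
\bibitem{verlinde} E. P. Verlinde, JHEP {\bf 04}, 029 (2011), arXiv:1001.0785.
\bibitem{unruh} W. G. Unruh, Phys. Rev. D {\bf 14}, 870 (1976).
\bibitem{jacobson} T. Jacobson, Phys. Rev. Lett. {\bf 75}, 1260 (1995).
\bibitem{pad} T. Padmanabhan, Mod. Phys. Lett. A {\bf 25}, 1129 (2010).
\bibitem{shu} F. W. Shu and Y. Gong, arXiv:1001.3237.
\bibitem{cai} R. G. Cai, L. M. Cao and N. Ohta, arXiv:1001.3470.
\bibitem{gao} C. Gao, Phys. Rev. D {\bf 81}, 087306 (2010), arXiv:1001.4585.
\bibitem{wei} H. Wei, Phys. Lett. B {\bf 692}, 167 (2010), arXiv:1005.1445.
\bibitem{chang} Z. Chang, M. H. Li and X. Li, arXiv:1009.1506.
\bibitem{lichang} X. Li and Z. Chang, arXiv:1005.1169.
\bibitem{kiselev} V. V. Kiselev and S. A. Timofeev, arXiv:1009.1301.
\bibitem{pazy} E. Pazy and N. Argaman, Phys. Rev. D {\bf 85}, 104021 (2012), arXiv:1106.4108.
\bibitem{rostami} A. Rostami, M. Rostampour, A. Yarahmadi and K. Rezazadeh, arXiv:2609.04966.
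\bibitem{review} E. N. Saridakis, G. G. Luciano, A. Lymperis and E. C. Telali, arXiv:2609.28331.
\bibitem{basilakos} S. Basilakos and J. Sol\`a, arXiv:1402.6594.
\bibitem{easson} D. A. Easson, P. H. Frampton and G. F. Smoot, arXiv:1002.4278.
\bibitem{komatsu} N. Komatsu and S. Kimura, arXiv:1307.5949.
\bibitem{chagoya} J. Chagoya {\it et al.}, arXiv:2305.01607.
\bibitem{gohar} H. Gohar and V. Salzano, arXiv:2307.06239.
\bibitem{tsallis} C. Tsallis and L. J. L. Cirto, Eur. Phys. J. C {\bf 73}, 2487 (2013).
\bibitem{figliolia} M. Figliolia, P. Jizba and G. Lambiase, arXiv:2602.20430.
\bibitem{planck} Planck Collaboration, Astron. Astrophys. {\bf 641}, A6 (2020).
\bibitem{deffayet} C. Deffayet, Phys. Lett. B {\bf 502}, 199 (2001).
\bibitem{milgrom} M. Milgrom, Phys. Lett. A {\bf 253}, 273 (1999); Phys. Rev. D {\bf 80}, 123536 (2009).
\bibitem{gaia} Gaia Collaboration, S. A. Klioner {\it et al.}, Astron. Astrophys. {\bf 649}, A9 (2021).
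\bibitem{mcgaugh} S. S. McGaugh, F. Lelli and J. M. Schombert, Phys. Rev. Lett. {\bf 117}, 201101 (2016).
\bibitem{sereno} M. Sereno and Ph. Jetzer, Mon. Not. R. Astron. Soc. {\bf 371}, 626 (2006).
\bibitem{iorio} L. Iorio, arXiv:1012.0226.
\bibitem{campa} A. Campa, T. Dauxois and S. Ruffo, Phys. Rep. {\bf 480}, 57 (2009).
\bibitem{hees} A. Hees, W. M. Folkner, R. A. Jacobson and R. S. Park, Phys. Rev. D {\bf 89}, 102002 (2014), arXiv:1402.6950.
\end{thebibliography}

\end{document}
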